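\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{SUB}{Schmidt's Subspace Theorem}
\newtheorem*{JOU}{Jouanolou's Theorem}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\area}{{\rm area}}

\begin{document}

\title{Fisher Zeros in a Magnetic Field and\\ Equidistribution along Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an algebraically stable rational self-map of $\PP^2$ of degree $d\geq2$, with Green current $T$. For most curves $H$, the currents $d^{-n}(f^n)^*[H]$ converge to $\deg(H)\,T$. We prove that the convergence survives restriction to any prescribed non-preperiodic, non-contracted algebraic curve, provided that all data are defined over $\Qbar$ and that $H$ avoids an explicit exceptional set. The statement is false over $\CC$. As consequences, the Fisher zeros of the Diamond Hierarchical Lattice have a limiting distribution in a non-zero magnetic field, and Silverman's theorem on integral points in orbits holds for endomorphisms of $\PP^2$ defined over $\Qbar$ and points over function fields.

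The proof combines compactness of subharmonic functions with the Subspace Theorem and with differential equations of small degree satisfied by the preimages of $H$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the iterated preimages of a curve equidistribute in the plane. Do their intersections with one prescribed curve equidistribute as well? We answer this question for rational maps of $\PP^2$ defined over $\Qbar$. Two concrete instances come first, one from statistical physics (Section \ref{SEC:FISHER}) and one from Diophantine geometry (Section \ref{SEC:INTEGRAL}). The general theorem is stated in Section \ref{SEC:GENERAL}.

\subsection{Fisher zeros on the Diamond Hierarchical Lattice}\label{SEC:FISHER}
Consider the Ising model on the Diamond Hierarchical Lattice, in the field-like and temperature-like variables $z$ and $t$ of Bleher, Lyubich and Roeder \cite{BLR1}. Up to a monomial factor, the partition function at level $n$ is $Z_n(z,t)=U_n+2V_n+W_n$. Here $(U_n,V_n,W_n)=R^n(1,zt,z^2)$, and
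\begin{equation}\label{EQN:DHL}
R(U,V,W)=\big((U^2+V^2)^2,\ V^2(U+W)^2,\ (V^2+W^2)^2\big)
\end{equation}
is the Migdal--Kadanoff renormalization. For fixed $z\neq0$, the $4^n$ roots of $t\mapsto Z_n(z,t)$ are the \emph{Fisher zeros}.

In zero field ($z=1$) the recursion is one-dimensional, and the Fisher zeros accumulate on a Julia set \cite{DDI,BL}. The zeros in $z$ at physical temperatures are described in \cite{BLR1}. The zero curves in the two variables $(z,t)$ converge as currents by \cite{BLR2}, but this does not determine what happens at any given $z$.

\begin{THMA}
Let $z\neq0$ be an algebraic number that is not a root of unity. Then the measures
\[
\frac1{4^n}\sum_{Z_n(z,t)=0}\delta_t
\]
converge weakly. The limit is the slice of the Green current of $R$ by the line $t\mapsto[1:zt:z^2]$.
\end{THMA}

\subsection{Integral points in orbits}\label{SEC:INTEGRAL}
Silverman \cite{Sil} proved that an infinite orbit of a rational map of $\PP^1$ over a number field cannot approach a non-exceptional point at a rate comparable to its height. It follows that the orbit contains only finitely many points that are integral with respect to that point. The analogous question for a hypersurface in $\PP^N$ is open. Matsuzawa \cite{Mat} obtained results for zero-dimensional targets, and for general targets assuming Vojta's conjecture.

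Let $C$ be a smooth connected projective curve. A point of $\PP^2$ over the function field of $C$ is a map $a:C\to\PP^2$. Its height is its degree, and its local heights with respect to a curve $H$ are the multiplicities of the divisor $a^*H$.

\begin{THMB}
Let $f$ be a holomorphic endomorphism of $\PP^2$ of degree $d\geq2$, let $a:C\to\PP^2$ be non-constant, and let $H$ be a curve, all defined over $\Qbar$. Suppose that $a(C)$ is not preperiodic, and that $H$ contains no point or curve that is totally invariant under an iterate of $f$. Then
\[
\lim_{n\to\infty}\ \frac1{d^n}\max_{v\in C}\ {\rm ord}_v\big((f^n\circ a)^*H\big)=0 .
\]
In particular, for each finite set $S\subset C$, only finitely many of the points $f^n\circ a$ are $S$-integral with respect to $H$.
\end{THMB}

\subsection{Equidistribution along curves}\label{SEC:GENERAL}
Let $f:\PP^2\dashrightarrow\PP^2$ be a dominant rational map of degree $d\geq2$, with homogeneous lift $F$. We assume that $f$ is \emph{algebraically stable}, meaning that $\deg f^n=d^n$ for all $n$. Its Green function and Green current are $G=\lim d^{-n}\log\|F^n\|$ and $T=\ddc G$; see \cite{Sib}.

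A point $p$ is \emph{exceptional} if some iterate of $f$ contracts a curve to $p$, or if $f$ is holomorphic and $f^{-l}(p)=\{p\}$ for some $l\geq1$. An irreducible curve $H$ is \emph{totally invariant} if $(f^l)^*H=d^lH$ for some $l\geq1$.

Given $a:C\to\PP^2$ with a local lift $\tilde a$ to $\CC^3\setminus\{0\}$, put $a^*T=\ddc(G\circ\tilde a)$. If $h$ is a homogeneous equation of $H$, then $a^*(f^n)^*[H]$ denotes the zero divisor of $h\circ F^n\circ\tilde a$.

\begin{THMC}
Let $f$, $a$ and $H$ be defined over $\Qbar$. Suppose that:
\begin{enumerate}
\item[\rm(i)] The images $f^n(a(C))$, $n\geq0$, are pairwise distinct curves.
\item[\rm(ii)] The curve $H$ contains no exceptional point and has no totally invariant component.
\end{enumerate}
Then $G\circ\tilde a\not\equiv-\infty$, and as measures on $C$,
\begin{equation}\label{EQN:MAIN}
\frac1{d^n}\,a^*(f^n)^*[H]\ \longrightarrow\ \deg(H)\,a^*T .
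\end{equation}
\end{THMC}

The theorem fails over $\CC$, already for $[x^2:y^2:z^2]$ and two lines (Section \ref{SEC:EXAMPLES}). So some arithmetic input is unavoidable.

We start from the idea by which Chio and Roeder \cite{CR} proved equidistribution for marked points in families of maps of $\PP^1$, following the strategy of Dujardin and Favre \cite{DF}. If the potentials in (\ref{EQN:MAIN}) have the wrong limit, then the orbit is extremely close to the target for a large set of parameters. Over $\Qbar$ this can be contradicted by Diophantine approximation, in their case by Silverman's theorem. In dimension two there are two obstacles.

\medskip\noindent
{\bf First Obstacle:} No analogue of Silverman's theorem is known for a general curve $H\subset\PP^2$.
\medskip

Silverman pulls the target back by $f^j$ and applies Roth's theorem. For a curve, the pullback has degree of order $d^j$, which cancels the gain. However, our orbit is close to $H$ for many parameters, so its derivatives are close to those of $H$. A count of dimensions shows that $f^{-j}(H)$ satisfies differential equations of degree much smaller than $d^j$, and we use these in place of its algebraic equation. This device goes back to work of Kolchin \cite{Kol} and Osgood \cite{Osg} on approximation of algebraic functions.

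\medskip\noindent
{\bf Second Obstacle:} The curves $f^n(a(C))$ may satisfy the same differential equations exactly.
\medskip

We show that they then satisfy an equation of order one, or else that $f$ is holomorphic and they satisfy an equation of order two whose pullbacks have bounded degree. In the first case there is a rational first integral. In the second, the linearized equation is Fuchsian where it matters. Either way the error in the potentials has zero gradient, so it does not affect the limiting measure.

\subsection{Brief history and related work}
Equidistribution of preimages on $\PP^1$ is due to Brolin \cite{Bro}, Lyubich \cite{Lyu} and Freire--Lopes--Ma\~n\'e \cite{FLM}. In $\PP^2$, convergence of $d^{-n}(f^n)^*[H]$ as currents was proved for generic $H$ by Russakovskii--Shiffman \cite{RS} and Sibony \cite{Sib}. For endomorphisms, the exceptional curves were determined by Favre--Jonsson \cite{FJ}; see Dinh--Sibony \cite{DS} for higher dimensions.

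The averaging argument behind the generic statements also gives (\ref{EQN:MAIN}) for all $H$ outside a pluripolar set. Such a set could contain every curve defined over $\Qbar$. For H\'enon maps, slices were studied by Bedford--Smillie \cite{BS}. The results in parameter space \cite{DF,CR,Oku} concern maps of one variable. We know of no earlier theorem giving (\ref{EQN:MAIN}) for a prescribed pair of curves and a general endomorphism or rational map of $\PP^2$.

\subsection{Relationship to Silverman's question}
Theorem B treats a map with constant coefficients, in dimension two. We do not settle the question over number fields, in higher dimension, or for maps whose coefficients vary along $C$. The proof also gives no rate of convergence.

\subsection{Structure of the paper}
Section \ref{SEC:BASICS} contains background and estimates on preimages of points and curves. In Section \ref{SEC:VAL} we prove the Diophantine estimate and express it in terms of valuations. Theorem C is proved in Section \ref{SEC:THMC}, and Theorems A and B in Section \ref{SEC:THMAB}. Section \ref{SEC:EXAMPLES} gives examples.

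\section{Basics on Preimages of Points and Curves}\label{SEC:BASICS}

\subsection{Standard facts}
Algebraic stability implies that $(f^{m+n})^*=(f^m)^*(f^n)^*$ on divisors, and that the forward orbit of a point to which a curve is contracted avoids the indeterminacy set. The topological degree $d_{\rm top}$ is at most $d^2$, with equality exactly when $f$ is holomorphic.

If $f$ is holomorphic, then $G$ is continuous, and there is a largest proper algebraic set $\EE$ with $f^{-1}(\EE)=\EE$. Its isolated points are exceptional, and its curves are totally invariant. By \cite{BD,DS2},
\begin{equation}\label{EQN:POINTS}
d^{-2k}(f^k)^*\delta_p\to\mu\qquad\text{for every }p\notin\EE,
\end{equation}
where $\mu$ is a probability measure that gives no mass to algebraic curves.

We use the following facts on a connected Riemann surface; see \cite[Chapters 3 and 4]{Hor}. Consider a family of subharmonic functions that is locally uniformly bounded above, and whose suprema on one fixed compact set are uniformly bounded below.
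\begin{enumerate}
\item[(S1)] The family is relatively compact in $L^1_{\rm loc}$. On each compact set, $\area\{w<-\sigma\}\leq c^{-1}e^{-c\sigma}$ for all $\sigma\geq0$ and all $w$ in the family, for some $c>0$.
\item[(S2)] If $w_n\to w$ in $L^1_{\rm loc}$, then $\nabla w_n\to\nabla w$ in $L^1_{\rm loc}$. Also $\sup w\geq\limsup_n\sup w_n$ on each compact set (Hartogs' Lemma).
\item[(S3)] A difference of subharmonic functions lies in $W^{1,1}_{\rm loc}$. Hence its gradient vanishes almost everywhere on each of its level sets.
\end{enumerate}

\subsection{Preimages of points}

\begin{lemma}\label{LEM:LOCALDEG}
Let $p$ be non-exceptional. There are at most $d^{2j}$ points $q$ at which $f^j$ is holomorphic and $f^j(q)=p$. The local degree of $f^j$ at each of them is $O(\theta^jd^{2j})$, for some $\theta<1$.
\end{lemma}

\begin{proof}
No curve is contracted to $p$. So these preimages are isolated, and their local degrees add up to at most $d_{\rm top}^j$. This suffices if $f$ is not holomorphic.

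Otherwise let $g=f^2$, of degree $e=d^2\geq4$. Let $S$ be the algebraic set where $g$ has local degree $e^2$. Along a curve in $S$, the Jacobian of $g$ would vanish to order $e^2-1$, which exceeds its degree $3(e-1)$. So $S$ is finite.

If a backward $g$-orbit of $p$ had $|S|+1$ consecutive terms in $S$, then $p$ would lie on a cycle contained in $S$, and would be exceptional. Hence every block of $|S|+1$ consecutive terms contains one of local degree at most $e^2-1$. Local degrees multiply, and the bound follows.
\end{proof}

\subsection{Preimages of curves}
Fix a curve $\Sigma$ such that $f$ restricts to a finite unramified covering from a Zariski open set onto $\PP^2\setminus\Sigma$. Write $H_j=(f^j)^*H$.

If $H$ contains no exceptional point, then neither does $H_j$, since exceptional points are mapped to exceptional points. In particular, every component of $H_j$ is mapped onto a component of $H$. Call an irreducible $H$ \emph{clean} if no $H_j$, $j\geq0$, shares a component with $\Sigma$. In that case every $H_j$ is reduced.

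\begin{proposition}\label{PROP:CLEAN}
It suffices to prove Theorem C when $H$ is irreducible and clean.
\end{proposition}

\begin{proof}
By linearity we may take $H$ irreducible. Suppose first that $H$ is not periodic. Each component of $\Sigma$ then occurs in $H_j$ for at most one $j$. So for large $j$ all components of $H_j$ are clean, and they satisfy (ii). Convergence (\ref{EQN:MAIN}) for these components gives (\ref{EQN:MAIN}) for $H$.

If $H$ has period $l$, write $(f^l)^*H=\kappa H+H'$. Then $\kappa<d^l$ by (ii), and no component of $H'$ is periodic. Iterating gives $(f^{lk})^*H=\kappa^kH+H^{(k)}$, where no component of $H^{(k)}$ is periodic. So (\ref{EQN:MAIN}) holds for $H^{(k)}$. The term $\kappa^kH$ carries the fraction $(\kappa/d^l)^k$ of the total mass, which tends to zero with $k$.
\end{proof}

Let $(x,y)$ be affine coordinates in which $x$ is a non-constant rational function on every component of a curve $Z$. On $Z$ we have the rational functions $y'=dy/dx$ and $y''=dy'/dx$. We say that $Q\in\Qbar[x,y,y',y'']$ \emph{vanishes on the jets of $Z$} if it restricts to zero on $Z$.

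\begin{lemma}\label{LEM:COUNT}
Let $H$ be clean and satisfy {\rm(ii)}. The restrictions to $H_j$ of the polynomials of degree at most $m\geq1$ in $x,y,y',y''$ span a space of dimension at most $mN_j$. Here $N_j=O(d^{2j})$, and $N_j=o(d^{2j})$ if $f$ is not holomorphic.
\end{lemma}

\begin{proof}
Consider the normalization of a component of degree $\Delta$ and genus $g$. The functions $x$ and $y$ have at most $\Delta$ poles, and $dx$ has at most $2g-2+2\Delta$ zeros. If $\varphi$ has $k$ poles, then $d\varphi/dx$ has at most $2k+2g-2+2\Delta$ poles.

So by the Riemann--Roch bound we can take $N_j$ to be an absolute constant times $\deg H_j+\chi_j$. Here $\chi_j$ is the sum of $\max(2g-2,0)$ over the components of $H_j$.

The map from the normalization of $H_{j+1}$ to that of $H_j$ has degree $d_{\rm top}$ over each component. It is branched only over $\Sigma$, hence over at most $\deg\Sigma\cdot\deg H_j$ points. By the Riemann--Hurwitz formula,
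\[
\chi_{j+1}\leq d_{\rm top}\,\chi_j+d_{\rm top}\,\deg\Sigma\cdot d^j\deg H .
\]
This gives $\chi_j=O(d^{2j})$ if $d_{\rm top}=d^2$, and $\chi_j=o(d^{2j})$ if $d_{\rm top}<d^2$.
\end{proof}

\section{A Diophantine Estimate and the Limiting Valuations}\label{SEC:VAL}

Theorem C is local on $C$. Any point of $C$ lies in a Zariski open set $\Omega$ carrying a regular lift $\tilde a:\Omega\to\CC^3\setminus\{0\}$ and a regular function $t$ whose differential has no zeros. We take all of these defined over $\Qbar$. We also write $t$ for a point of $\Omega$, and a dot denotes $d/dt$. Put
\[
X_n=F^n\circ\tilde a .
\]
On each compact subset of $\Omega$, the coordinates of $X_n$ and any fixed number of their derivatives are bounded by $e^{O(d^n)}$.

\subsection{The Diophantine estimate}
Let $K\subset\CC$ be a number field. For $\mathbf y\in\mathcal O_K^M$, let $|\mathbf y|_*$ be the largest modulus of a conjugate of a coordinate of $\mathbf y$. We need the following special case of the Subspace Theorem \cite[Section 7.2]{BG}. It is obtained by taking the coordinate forms at all archimedean places but one.

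\begin{SUB}
Let $M\geq2$, and let $L_1,\dots,L_M$ be linearly independent linear forms in $M$ variables with coefficients in $\Qbar$. The non-zero $\mathbf y\in\mathcal O_K^M$ with
\begin{equation}\label{EQN:SUB}
\prod_{i=1}^M|L_i(\mathbf y)|\leq|\mathbf y|_*^{-2M[K:\mathbb Q]}
\end{equation}
lie in finitely many hyperplanes of $K^M$.
\end{SUB}

Call an infinite set $\NN\subset\mathbb N$ \emph{generic} if every polynomial over $\Qbar$ in the coordinates of $X_n$ and their derivatives is either identically zero for all large $n\in\NN$, or not identically zero for all large $n\in\NN$. There are countably many such polynomials, so every infinite set contains a generic one.

\begin{proposition}\label{PROP:DIOPH}
Fix $r\geq0$, and let $W_n$ be the vector of coordinates of $X_n,\dot X_n,\dots,X_n^{(r)}$. There are a closed disc $\mathbb D\subset\Omega$ and a constant $c_1$ with the following property. Let $\NN$ be generic, and let $Q$ be a polynomial over $\Qbar$ of degree at most $m\geq1$ with $Q(W_n)\not\equiv0$ for large $n\in\NN$. Then
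\[
\sup_{\mathbb D}|Q(W_n)|\geq e^{-c_1md^n}\qquad\text{for all large }n\in\NN .
\]
\end{proposition}

It is essential that $c_1$ does not depend on the field of definition of $Q$. The filtration used below is that of Corvaja and Zannier \cite{CZ}.

\begin{proof}
Choose an algebraic point of $\Omega$, and translate $t$ so that it vanishes there. Choose a number field $K$ over which all the data are defined. We rescale $t$, $\tilde a$ and $F$ by constants. By Eisenstein's theorem we may then assume that $F$ has coefficients in $\mathcal O_K$ and that $\tilde a\in\mathcal O_K[[t]]^3$.

There are $\rho\in(0,1)$ and a constant multiple $A_n$ of $d^n$ such that:
\begin{enumerate}
\item[(a)] The entries of $W_n$ lie in $\mathcal O_K[[t]]$. They and their Galois conjugates are bounded by $e^{A_n}$ on $\mathbb D=\{|t|\leq\rho\}$.
\item[(b)] A polynomial of degree at most $k$ in $W_n$ that is not identically zero vanishes to order at most $kA_n$ at $t=0$.
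\end{enumerate}
Property (b) holds because such a polynomial is a rational function on $C$ with $O(kd^n)$ poles. Put $\lambda=1+\log(1/\rho)$ and $\beta=3r+5$.

The polynomials that vanish at $W_n$ for large $n\in\NN$ form a prime ideal defined over $K$. Let $S_k$ be the space of polynomials of degree at most $k$ modulo this ideal. For large $k$, $\dim S_k$ is a non-constant polynomial in $k$ of degree at most $\beta-2$. Take $k=bm$, with $b$ so large that $M=\dim S_k\geq2$ and
\[
\sum_{i=1}^b\dim S_{k-im}\geq bM/\beta .
\]
The subspaces $Q^iS_{k-im}$ form a filtration of $S_k$. Choose an adapted basis $R_1,\dots,R_M$, where $R_\iota$ is a multiple of $Q^{i_\iota}$ and $\sum i_\iota\geq bM/\beta$. Expanding the $R_\iota$ in a basis $E_1,\dots,E_M$ of monomials gives independent linear forms $L_1,\dots,L_M$.

Let $\mathbf y_{n,l}\in\mathcal O_K^M$ be the vector of coefficients of $t^l$ in the series $E_\iota(W_n)$. Then $L_\iota(\mathbf y_{n,l})$ is the coefficient of $t^l$ in $R_\iota(W_n)$. Put $\sigma_n=\sup_{\mathbb D}|Q(W_n)|$. For $l\leq kA_n$, Cauchy's estimate gives
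\[
|\mathbf y_{n,l}|_*\leq e^{\lambda kA_n},\qquad |L_\iota(\mathbf y_{n,l})|=O\big(\sigma_n^{i_\iota}e^{\lambda kA_n}\big).
\]

Suppose that $\sigma_n\leq\exp\big(-\beta\lambda(2[K:\mathbb Q]+2)mA_n\big)$ for infinitely many $n\in\NN$. Let $\mathbf y$ be a combination of boundedly many $\mathbf y_{n,l}$, with $l\leq kA_n$ and with bounded integer coefficients. For these $n$,
\[
|\mathbf y|_*=O(e^{\lambda kA_n}),\qquad \prod_\iota|L_\iota(\mathbf y)|=O\big(e^{-(2[K:\mathbb Q]+1)M\lambda kA_n}\big).
\]
So a non-zero $\mathbf y$ of this form satisfies (\ref{EQN:SUB}) once $n$ is large.

The exceptional hyperplanes are given by non-zero elements $R^{(1)},\dots,R^{(g)}$ of $S_k$, which do not depend on $n$. By (b), for large $n$ each $R^{(i)}(W_n)$ has a non-zero coefficient in some degree $l_i\leq kA_n$. A product of $g$ non-zero linear forms cannot vanish on all of $\{0,\dots,g\}^g$. Hence some $\mathbf y=\sum z_i\mathbf y_{n,l_i}$ with $z_i\in\{0,\dots,g\}$ lies on none of the hyperplanes. This is a contradiction.
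\end{proof}

\subsection{The limiting valuations}\label{SEC:LIMITVAL}
Start from any infinite set of integers. Pass to an infinite subset $\NN$ such that every translate $\NN-j$ is generic.

Consider the sequences $(\varphi_n)_{n\in\NN}$ given by a fixed polynomial over $\Qbar$ in the coordinates of $X_{n-j}$ and their derivatives, for some fixed $j$. Identify two sequences if they agree for large $n$. They form a countable integral domain. Its fraction field $\KK$ carries the derivation $\varphi\mapsto\dot\varphi$.

By Proposition \ref{PROP:DIOPH}, (S1) and (S2), we can shrink $\NN$ so that for every non-zero $\varphi\in\KK$,
\begin{equation}\label{EQN:LIMITS}
\frac1{d^n}\log|\varphi_n|\to\ell_\varphi,\qquad \frac1{d^n}\frac{\dot\varphi_n}{\varphi_n}\to2\,\frac{\partial\ell_\varphi}{\partial t},
\end{equation}
both in $L^1_{\rm loc}(\Omega)$ and almost everywhere. Here $\ell_\varphi$ is a difference of subharmonic functions. Limits of this kind are familiar from the value distribution theory of Eremenko and Sodin \cite{ES}.

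For almost every $t$, the formula $\nu_t(\varphi)=-\ell_\varphi(t)$ defines a real valuation on $\KK$ that is trivial on $\Qbar$. By (\ref{EQN:LIMITS}), for almost every $t$,
\begin{equation}\label{EQN:LOGDER}
\nu_t(\dot\varphi)\geq\nu_t(\varphi),\qquad\text{with equality if }\nabla\ell_\varphi(t)\neq0 .
\end{equation}
From now on we discard null sets of parameters without comment.

Say that $\varphi\in\KK$ has \emph{complexity at most $m$ at level $j$} if it is a quotient of two polynomials of degree at most $m$ in the coordinates of $X_{n-j},\dot X_{n-j},\ddot X_{n-j}$.

\begin{proposition}\label{PROP:KEY}
For each compact $\Omega_0\subset\Omega$ there is $c>0$ with the following property. If $\varphi\neq0$ has complexity at most $m$ at level $j$, then for all $\sigma>0$,
\[
\area\{t\in\Omega_0:\nu_t(\varphi)\geq\sigma\}\leq c^{-1}\exp(-c\,\sigma d^j/m).
\]
\end{proposition}

\begin{proof}
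Let $Q$ be the numerator or the denominator of $\varphi$. The subharmonic function $d^j\ell_Q/m$ is locally bounded above, independently of $Q$, $m$ and $j$. Its supremum on $\mathbb D$ is at least $-c_1$, by Hartogs' Lemma and Proposition \ref{PROP:DIOPH} applied to $\NN-j$. Now apply (S1) to the numerator and the upper bound to the denominator.
\end{proof}

\subsection{Centers}
By hypothesis (i), evaluation at $X_{n-j}$ embeds $\Qbar(\PP^2)$ in $\KK$. We call this copy \emph{level $j$}. For $i\leq j$, level $i$ is contained in level $j$ through composition with $f^{j-i}$.

The functions $d^{-n}\log\|X_n\|$ converge pointwise to $G\circ\tilde a$. Their limit is finite almost everywhere by (\ref{EQN:LIMITS}), which proves the first assertion of Theorem C. For a form $Q$ of degree $m$ on $\CC^3$, put
\[
\nu_t^j(Q)=\lim_{n\in\NN}\ \frac1{d^n}\log\frac{\|X_{n-j}(t)\|^m}{|Q(X_{n-j}(t))|}\ \geq0 .
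\]
This is the largest of the values of $\nu_t$ on the three dehomogenizations of $Q$ at level $j$. So the bound of Proposition \ref{PROP:KEY} applies to it, after adjusting $c$.

The forms with $\nu_t^j(Q)>0$ generate a prime ideal. Its zero set in $\PP^2$ is the \emph{center} of $\nu_t$ at level $j$.

\begin{proposition}\label{PROP:CENTERS}
For almost every $t$ and all $i\leq j$, the center at level $j$ is not an indeterminacy point of $f^{j-i}$, and it is mapped by $f^{j-i}$ onto the center at level $i$. The center at level $0$ is not a non-exceptional point.
\end{proposition}

\begin{proof}
We have $\lim d^{-n}\log\|X_{n-j}\|=d^{-j}G\circ\tilde a$ for every $j$. Hence $\nu_t^j$ is zero on some component of $F^{j-i}$. This gives the first statement.

There are countably many algebraic points. So if the second statement fails, there are a non-exceptional $p$, an $\epsilon>0$ and a set $E\subset\Omega_0$ of positive area on which $\nu_t\geq\epsilon$ on the maximal ideal of $p$ at level $0$.

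For $t\in E$, the center at level $j$ is one of the points $q$ of Lemma \ref{LEM:LOCALDEG}. The maximal ideal of $p$ pulls back to an ideal of the local ring at $q$ whose colength is the local degree $e_q$. That ideal contains a non-zero polynomial $Q_q$ of degree at most $\sqrt{2e_q}=O(\theta^{j/2}d^j)$. If the center is $q$, then $\nu_t^j(Q_q)\geq\epsilon$. By Proposition \ref{PROP:KEY},
\[
\area(E)\leq d^{2j}\,c^{-1}\exp(-c'\epsilon\,\theta^{-j/2})
\]
for some $c'>0$. The right side tends to zero as $j\to\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem C}\label{SEC:THMC}

\subsection{Strategy}
Assume that $H$ is irreducible and clean, and let $\NN$ be as in Section \ref{SEC:LIMITVAL}. For a homogeneous equation $h_H$ of $H$, put
\[
s(t)=\nu_t^0(h_H)=\deg(H)\,G(\tilde a(t))-\lim_{n\in\NN}d^{-n}\log|h_H(X_n(t))| .
\]
We will show that $\nabla s=0$ almost everywhere. Then $\ddc s=0$, so (\ref{EQN:MAIN}) holds on $\Omega$ along $\NN$. Every infinite set of integers contains such an $\NN$, so this proves the theorem.

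Suppose that $\nabla s$ is not zero almost everywhere. We have $s\geq0$. By (S3), there are $\epsilon>0$ and a set $E$ of positive area, contained in a compact set $\Omega_0$, such that
\begin{equation}\label{EQN:E}
s(t)\geq\epsilon\quad\text{and}\quad\nabla s(t)\neq0\qquad\text{for }t\in E .
\end{equation}

Let $t\in E$. By (ii) and Proposition \ref{PROP:CENTERS}, the center at level $0$ is $H$, and the center at level $j$ is a component $Z_j(t)$ of $H_j$. Since $H_j$ is reduced,
\begin{equation}\label{EQN:DIVISORIAL}
\nu_t=s(t)\,{\rm ord}_{Z_j(t)}\qquad\text{on level }j .
\end{equation}

For each $j$, choose affine coordinates $(x_j,y_j)$ over $\Qbar$ such that $x_j$ is a non-constant rational function on every component of $H_j$, the line at infinity is not a component, and $\dot x_j\neq0$ in $\KK$. A general choice works, since by (i) the images of $a(C)$ are non-constant. Define $y_j'=\dot y_j/\dot x_j$ and $y_j''=\dot y_j'/\dot x_j$ in $\KK$.

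A polynomial of degree at most $m$ in $x_j,y_j,y_j',y_j''$ has complexity at most $7m$ at level $j$. When the level is clear we omit its index, and write $\varphi'=\dot\varphi/\dot x$.

\subsection{The differential equation}

\begin{lemma}\label{LEM:JETS}
For $t\in E$ and every $j$, we have $\nu_t(\dot x_j)=0$. Consequently $\nu_t(\varphi')\geq\nu_t(\varphi)$ for all $\varphi\in\KK$. Moreover, for $Q\in\Qbar[x,y,y',y'']$ evaluated at level $j$, we have $\nu_t(Q)\geq s(t)$ if $Q$ vanishes on the jets of $Z_j(t)$, and $\nu_t(Q)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $h$ be an affine equation of $Z_j(t)$. Its partial derivative $h_y$ does not vanish identically on $Z_j(t)$, so $(x_j,h)$ are local coordinates at a general point of that curve.

The function $x_0$ is regular and non-constant along $Z_j(t)$. Hence $\dot x_0=A\dot x_j+B\dot h$, with $\nu_t(A)=0$ and $\nu_t(B)\geq0$. By (\ref{EQN:LOGDER}), $\nu_t(\dot h)\geq s(t)$. Therefore
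\[
\min\big(\nu_t(\dot x_j),s(t)\big)=\min\big(\nu_t(\dot x_0),s(t)\big),
\]
and this quantity is non-negative and independent of $j$. But $\dot x_j$ has complexity at most $2$ at level $j$. Letting $j\to\infty$ in Proposition \ref{PROP:KEY} shows that the quantity is zero. Thus $\nu_t(\dot x_j)=0$, and $\nu_t(\varphi')\geq\nu_t(\varphi)$ follows from (\ref{EQN:LOGDER}).

After inverting $h_y$, the ring $\Qbar[x,y,y',y'']$ is generated by $x,y,h',h''$. The ideal of the jets of $Z_j(t)$ is then $(h,h',h'')$. Now $\nu_t\geq0$ on this ring, and $\nu_t\geq s(t)$ on this ideal. An element outside the ideal is congruent modulo it to a function of $(x,y)$ that has order zero along $Z_j(t)$. So it has valuation zero.
\end{proof}

Let $r$ be the transcendence degree of $\Qbar(x_j,y_j,y_j',y_j'')\subset\KK$. By the chain rule, this field is obtained from the corresponding field at level $0$ by adjoining the algebraic elements $x_j,y_j$. So $r$ is independent of $j$, and $2\leq r\leq4$.

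If $r=3$, the relations among $x_j,y_j,y_j',y_j''$ are generated by one irreducible polynomial $P_j$. It involves $y''$, since a relation of order one would force $r=2$.

\begin{proposition}\label{PROP:DICHOTOMY}
Either $r=2$, or else $r=3$, the map $f$ is holomorphic, and the degrees of the $P_j$ are bounded.
\end{proposition}

\begin{proof}
Let $m=\lfloor\eta d^j\rfloor$, where $\eta>0$ is so small that $c^{-1}\exp(-c\epsilon/7\eta)<\area(E)$. Suppose that $Q$ has degree at most $m$ and vanishes on the jets of $H_j$. By Lemma \ref{LEM:JETS}, $\nu_t(Q)\geq\epsilon$ on $E$. So $Q=0$ in $\KK$, by Proposition \ref{PROP:KEY}.

By Lemma \ref{LEM:COUNT}, the polynomials of degree at most $m$ in $x_j,y_j,y_j',y_j''$ therefore span a subspace of $\KK$ of dimension at most $mN_j$.

If $r=4$, this dimension is $\binom{m+4}4$, which is too large when $j$ is large. If $r=3$ and $\deg P_j=\delta_j$, it is at least $\min(\delta_j,m/2)\cdot m^3/48$. Hence
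\[
\min(\delta_j,m/2)\leq48N_j/m^2 .
\]
The right side is bounded, and it tends to zero if $f$ is not holomorphic.
\end{proof}

\subsection{Equations of order one}
We use the following result \cite{Jou,Ghy}.

\begin{JOU}
A holomorphic foliation of a projective surface with infinitely many invariant algebraic curves has a non-constant rational first integral.
\end{JOU}

Suppose that $r=2$, and work at level $0$. The field $\mathcal F=\Qbar(x,y,y')$ is a finite extension of $\Qbar(x,y)$, so it is stable under $\varphi\mapsto\varphi'$. This derivation defines a foliation on a surface with function field $\mathcal F$.

For large $n\in\NN$, the curves $f^n(a(C))$ lift to distinct invariant curves. So there is a first integral, which by specialization we may take over $\Qbar$. That is, there is $g\in\mathcal F\setminus\Qbar$ with $g'=0$. Each $g_n$ is then a constant function of $t$. Hence $\nu_t(g-\zeta)$ is independent of $t$, for every $\zeta\in\Qbar$.

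By (\ref{EQN:DIVISORIAL}), for $t\in E$ the restriction of $\nu_t$ to $\mathcal F$ equals $s(t)w$, where $w$ is one of the finitely many extensions of ${\rm ord}_H$. Shrinking $E$, we may assume that $w$ is fixed. The residue field of $w$ has transcendence degree one over $\Qbar$.

We claim that $w(g-\zeta)\neq0$ for some $\zeta\in\Qbar$. Otherwise the residues $\bar x$ and $\bar g$ are both transcendental. They satisfy an irreducible relation $\Phi(\bar x,\bar g)=0$, with $\Phi_x(\bar x,\bar g)\neq0$. Then $\nu_t(\Phi(x,g))>0$, whereas $\Phi(x,g)'=\Phi_x(x,g)$ has valuation zero. This contradicts Lemma \ref{LEM:JETS}.

So $s(t)=\nu_t(g-\zeta)/w(g-\zeta)$ is constant on $E$. By (S3), this contradicts (\ref{EQN:E}).

\subsection{Equations of order two}
Suppose now that $r=3$, that $f$ is holomorphic, and that $\deg P_j\leq\delta$ for all $j$.

Since $P_j=0$ in $\KK$, Lemma \ref{LEM:JETS} shows that $P_j$ vanishes on the jets of $Z_j(t)$. Call this component \emph{regular} if $\partial P_j/\partial y''$ does not vanish on its jets. The polynomial $\partial P_j/\partial y''$ is non-zero in $\KK$ and has bounded degree. By Lemma \ref{LEM:JETS} and Proposition \ref{PROP:KEY},
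\begin{equation}\label{EQN:REGULAR}
\area\{t\in E: Z_j(t)\text{ is not regular}\}\to0\qquad\text{as }j\to\infty .
\end{equation}

Fix a level $i$ and shrink $E$ so that $Z_i(t)$ is a fixed regular component $Z$, with affine equation $h$. In the rest of this section, primes refer to level $i$ unless stated otherwise.

Write $P_i=\alpha_2h''+\alpha_1h'+\alpha_0h$, with coefficients in $\Qbar[x,y,y',y''][1/h_y]$. Regularity says that $\alpha_2$ does not vanish on the jets of $Z$. Dividing by $\alpha_2$ gives the exact identity
\begin{equation}\label{EQN:EXACT}
h''+b_1h'+b_0h=0\qquad\text{in }\KK .
\end{equation}
The coefficients $b_1,b_0$ restrict to rational functions $\bar b_1,\bar b_0$ on $Z$. Consider the linear equation
\begin{equation}\label{EQN:LINEAR}
\xi''+\bar b_1\xi'+\bar b_0\xi=0
\end{equation}
on the normalization of $Z$. We will show that it has no irregular singularity outside $\EE$.

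\begin{lemma}\label{LEM:BADCURVE}
There is $\delta'$, depending only on $\delta$, with the following property. Let $P$ be an irreducible polynomial of degree at most $\delta$ in $x,y,y',y''$ that involves $y''$. The closure of $\{P=0\}$ in $\PP^2\times\PP^1\times\PP^1$ has a resolution $Y$, which is an isomorphism over $\{\partial P/\partial y''\neq0\}$, such that the foliation of $Y$ by solutions of $P=0$ is non-singular outside the preimage of a plane curve of degree at most $\delta'$.
\end{lemma}

\begin{proof}
The singular set of a foliation by curves on a smooth threefold has dimension at most one. So its image in $\PP^2$ lies in a curve.

To bound the degree, perform the construction at the geometric generic point of an irreducible family of such polynomials. After a finite base change, the resolution, the foliation and the plane curve specialize over a dense Zariski open subset of the family. Noetherian induction on the family finishes the proof.
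\end{proof}

\begin{proposition}\label{PROP:FUCHS}
Equation {\rm(\ref{EQN:LINEAR})} is regular or regular singular at every point $p$ of the normalization of $Z$ whose image in $\PP^2$ is not in $\EE$.
\end{proposition}

\begin{proof}
For $j>i$, let $H_j^{\rm reg}$ be the union of the regular components that equal $Z_j(t)$ on a subset of $E$ of positive area. Put $k=j-i$. Each of these components is mapped onto $Z$ by $f^k$.

By (\ref{EQN:REGULAR}), for large $j$ the equation of $H_j^{\rm reg}$ has $\nu_t^j\geq\epsilon$ on at least half of $E$. Proposition \ref{PROP:KEY} then gives $\deg H_j^{\rm reg}\geq c_2d^j$ for some $c_2>0$. So the map $f^k:H_j^{\rm reg}\to Z$ has degree
\[
d^k\deg H_j^{\rm reg}/\deg Z\geq c_3d^{2k},\qquad c_3>0 .
\]

Let $\Gamma_j$ be the plane curve associated with $P_j$ by Lemma \ref{LEM:BADCURVE}. We claim that, for some $j$, some point $q$ of the normalization of $H_j^{\rm reg}$ lies over $p$ and has image outside $\Gamma_j$.

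Suppose not, and let $\bar p\in\PP^2$ be the image of $p$. The ramification indices of the points $q$ over $p$ with a given image in $\PP^2$ add up to at most the local degree of $f^k$ at that image. Hence $d^{-2k}(f^k)^*\delta_{\bar p}$ gives mass at least $c_3$ to $\Gamma_j$. The $\Gamma_j$ have bounded degree, so a subsequence converges to a curve $\Gamma$. By (\ref{EQN:POINTS}), $\mu(\Gamma)\geq c_3$, which is impossible. This proves the claim.

Take such a point $q$, and let $Y$ be the resolution for $P_j$. The component through $q$ is regular, so it lifts to an invariant curve in $Y$. The foliation is non-singular at the point corresponding to $q$. A flow box there has coordinates $(\tau,\sigma_1,\sigma_2)$ in which the leaves are $\sigma={\rm const}$ and our branch is $\sigma=0$.

Project to $\PP^2$ and apply $f^k$. We obtain a holomorphic family of discs $\gamma_\sigma(\tau)$, where $\gamma_0$ covers the branch of $Z$ at $p$. The chain rule expresses $P_i$ in terms of the jets at level $j$. The resulting expression is zero in $\KK$, so it vanishes on $\{P_j=0\}$. Thus the discs $\gamma_\sigma$ are solutions of $P_i=0$.

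Differentiating (\ref{EQN:EXACT}) at $\sigma=0$ shows that
\[
\xi_\iota(\tau)=\frac{\partial}{\partial\sigma_\iota}h(\gamma_\sigma(\tau))\Big|_{\sigma=0},\qquad\iota=1,2,
\]
solve (\ref{EQN:LINEAR}) along $\gamma_0$. They are meromorphic at $\tau=0$.

They are also independent. Indeed, at a general point of our branch, $(x_j,y_j,y_j')$ are local coordinates on $Y$ by regularity, and $f^k$ is a local biholomorphism. So $(\tau,\sigma)\mapsto(x,h,h')$ is a local biholomorphism there, which makes the Wronskian of $\xi_1,\xi_2$ non-zero.

Hence (\ref{EQN:LINEAR}) has a basis of solutions given by convergent Puiseux series at $p$. By Fuchs' criterion, $p$ is at worst a regular singular point.
\end{proof}

The points over $\EE$ do no harm, because the orbit stays away from them. Put $z_n=[X_{n-i}(t)]\in\PP^2$.

\begin{lemma}\label{LEM:AWAY}
For $t\in E$, the points $z_n$ with $n\in\NN$ large stay at a positive distance from $Z\cap\EE$.
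\end{lemma}

\begin{proof}
By (ii), $Z$ contains no isolated point of $\EE$ and is not a component of $\EE$. Let $g$ be the homogeneous equation of a curve in $\EE$. For some $l$ we have $g\circ F^l=g^{d^l}$, after scaling $g$. So $\Lambda=\log|g|-\deg(g)\,G$ is a function on $\PP^2$ with $\Lambda\circ f^l=d^l\Lambda$.

Consider $n\in\NN$ in a fixed class modulo $l$. Either $\Lambda(z_n)\geq0$ for all of these $n$, or $d^{-n}\Lambda(z_n)$ is a negative constant. The second alternative gives $\nu_t^i(g)>0$, which is false because the center is $Z$. In the first alternative $z_n$ stays away from $\{g=0\}$, near which $\Lambda$ tends to $-\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
By Proposition \ref{PROP:FUCHS}, outside $\EE$ the form $\bar b_1\,dx$ has at most simple poles, and $\bar b_0\,dx^2$ has at most double poles.

Choose a non-constant rational function $g_1$ on $Z$. For each point of the normalization where $dg_1/g_1$ vanishes, or where one of these two forms has a pole, choose a further non-zero function $g_\iota$ vanishing there. By compactness, outside any neighborhood of $Z\cap\EE$ there is a constant $c_4$ such that
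\begin{equation}\label{EQN:FUCHSBOUND}
|\bar b_1|+|\bar b_0|^{1/2}\leq c_4\sum_\iota|g_\iota'/g_\iota|\qquad\text{on }Z .
\end{equation}
Extend the $g_\iota$ to rational functions on $\PP^2$ of order zero along $Z$, and regard them at level $i$.

Fix $t\in E$, and let $\zeta_n$ be a point of $Z$ nearest to $z_n$. By {\L}ojasiewicz's inequality, their distance is at most $e^{-c_5d^n}$ for some $c_5>0$. Let $\varphi$ be one of $b_1$, $b_0$, $g_\iota'/g_\iota$, and let $\bar\varphi$ be its restriction to $Z$. Then
\begin{equation}\label{EQN:TRANSFER}
|\varphi_n(t)-\bar\varphi(\zeta_n)|\leq e^{-c_6d^n}\qquad\text{for large }n\in\NN,
\end{equation}
with $c_6>0$. To see this, extend $\bar\varphi$ to a quotient $Q_1/Q_2$ of forms, where $Q_2$ does not vanish on $Z$. By Lemma \ref{LEM:JETS}, $\nu_t(\varphi-Q_1/Q_2)>0$. Since $\nu_t^i(Q_2)=0$, the function $Q_1/Q_2$ changes by at most $e^{-c_5d^n+o(d^n)}$ between $z_n$ and $\zeta_n$. This proves (\ref{EQN:TRANSFER}).

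Combine (\ref{EQN:FUCHSBOUND}), (\ref{EQN:TRANSFER}) and Lemma \ref{LEM:AWAY}, and multiply by $|\dot x|=e^{o(d^n)}$. Omitting the index $n$, we obtain at $t$
\[
|b_1\dot x|+|b_0|^{1/2}|\dot x|\leq c_4\sum_\iota|\dot g_\iota/g_\iota|+o(1).
\]
The functions $\ell_{g_\iota}$ and $\ell_{\dot x}$ vanish on $E$. By (S3) and (\ref{EQN:LIMITS}), $\dot g_\iota/g_\iota$ and $\ddot x/\dot x$ are $o(d^n)$ there. Hence
\begin{equation}\label{EQN:SMALL}
b_1\dot x=o(d^n),\qquad b_0\dot x^2=o(d^{2n}),\qquad\ddot x/\dot x=o(d^n).
\end{equation}

On $E$ we have $\ell_h=-s$. So $d^{-n}\dot h/h$ tends to $\psi=-2\,\partial s/\partial t$, which is non-zero by (\ref{EQN:E}). By (\ref{EQN:LOGDER}) we also have $\ell_{\dot h}=-s$ on $E$, so $d^{-n}\ddot h/\dot h\to\psi$ as well. In terms of $t$, equation (\ref{EQN:EXACT}) reads
\[
\frac{\ddot h}{\dot h}\cdot\frac{\dot h}{h}+\Big(b_1\dot x-\frac{\ddot x}{\dot x}\Big)\frac{\dot h}{h}+b_0\dot x^2=0 .
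\]
Dividing by $d^{2n}$ and using (\ref{EQN:SMALL}) gives $\psi^2=0$, a contradiction.

Both cases of Proposition \ref{PROP:DICHOTOMY} have now been excluded. So $\nabla s=0$ almost everywhere, and Theorem C follows.
\end{proof}

\section{Proofs of Theorems A and B}\label{SEC:THMAB}

\begin{proof}[Proof of Theorem A]
We apply Theorem C to the map (\ref{EQN:DHL}), the line $H=\{U+2V+W=0\}$, and $a(t)=[1:zt:z^2]$.

The map $R$ is the quadratic map $[U^2+V^2:V(U+W):V^2+W^2]$ followed by squaring of the coordinates. The Jacobian of the quadratic map is $4(U+W)(UW-V^2)$. It fixes the conic $UW=V^2$ pointwise, and it contracts the line $U+W=0$ to $[1:0:1]$. This point is fixed by $R$ and is not indeterminate. So $R$ is algebraically stable of degree $4$, and its only exceptional point is $[1:0:1]\notin H$.

On $\{V=0\}$, the equation of $(R^l)^*H$ restricts to $U^{4^l}+W^{4^l}$. This is not a power of $U+W$, so $H$ is not totally invariant. Thus (ii) holds.

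At $t=0$ we have $(U_n,V_n,W_n)=(1,0,z^{2\cdot4^n})$. Since $z$ is not a root of unity, $U_n+W_n\not\equiv0$. So no image of our line is contracted, and $V_n\not\equiv0$ by induction. The images meet $\{V=0\}$ at the distinct points $[1:0:z^{2\cdot4^n}]$. If two images coincided, there would be only finitely many of them, and one would equal $\{V=0\}$. This is impossible, so (i) holds.

Finally, $a(\infty)=[0:1:0]$ is mapped to $[1:0:1]$, and neither point lies on $H$. So $Z_n(z,\cdot)$ has degree $4^n$, and its roots form the whole divisor $a^*(R^n)^*[H]$. Theorem C gives the result.
\end{proof}

\begin{proof}[Proof of Theorem B]
The hypotheses of Theorem C hold. Suppose that $(f^n\circ a)^*H$ has a point of multiplicity at least $\epsilon d^n$ for infinitely many $n$. These points accumulate somewhere on $C$, so $a^*T$ has an atom by (\ref{EQN:MAIN}). This is impossible, because $G$ is continuous.

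The divisor $(f^n\circ a)^*H$ has degree $d^n\deg(H)\deg(a)$. So for large $n$ it cannot be supported on a fixed finite set $S$.
\end{proof}

\section{Examples}\label{SEC:EXAMPLES}
In both examples $f=[x^2:y^2:z^2]$. Its exceptional points are the three coordinate points.

\subsection{The field of definition matters}
Take $H=\{x+y+z=0\}$ and $a(t)=[\zeta:1:t]$, where $|\zeta|=1$ and $\zeta$ is not a root of unity. Conditions (i) and (ii) hold, and $a^*T$ is normalized arc length on the unit circle. The intersection points are the solutions of
\[
t^{2^n}=-(1+\zeta^{2^n}).
\]
For algebraic $\zeta$, Theorem C says that $|1+\zeta^{2^n}|^{1/2^n}\to1$. This is a classical Diophantine fact.

Now let $\zeta=e^{2\pi i\vartheta}$, where $\vartheta=\sum_k2^{-n_k-1}$, $n_1=1$ and $n_{k+1}=4^{n_k}$. Then $|1+\zeta^{2^{n_k}}|\leq e^{-3^{n_k}}$ for large $k$. Along this subsequence the measures converge to $\delta_0$. So Theorem C is false over $\CC$.

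\subsection{Exceptional points matter}
The line $H=\{x=y\}$ is not totally invariant, but it contains $[0:0:1]$. Take $a(t)=[t:1:2]$, which satisfies (i). The intersection points are the roots of unity of order dividing $2^n$, and they equidistribute on $\{|t|=1\}$. The measure $a^*T=\ddc\log\max(|t|,2)$ is carried by $\{|t|=2\}$. So the condition on points in (ii) cannot be dropped.

\end{document}
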